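\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ap}{Ap}
\allowdisplaybreaks

\begin{document}

\title{A growth theorem for the rank of powers, with applications to Hermitian polynomials and apolar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of growth of the rank of $P(x,y)^k$ for every complex polynomial $P$. It is $k^\rho$, where $\rho$ is the generic rank of the mixed Hessian of $\log P$. This gives the growth of the Hermitian rank of the powers of any real polynomial, with no positivity assumption, and of the apolar algebras of the powers of any polynomial. For a form $f$ of degree at least two and Hessian rank $h$, we also show that the border Waring rank of $f^k$ has order $k^{h-1}$.
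\end{abstract}

\section{Introduction}

The behavior of rank under taking powers is a basic question in the theory of Hermitian sums of squares and in the theory of Waring decompositions. The \textit{rank} of a polynomial $P(x,y)$ on $\mathbb C^n\times\mathbb C^m$ is the least number of terms in an expression $P=\sum_i f_i(x)g_i(y)$. For the polarization of a real polynomial $r(z,\bar z)$ this is the Hermitian rank of $r$. For $P=f(x+y)$ it is the dimension of the span of all partial derivatives of $f$, which equals the dimension of the apolar algebra $\Ap(f)$. The problem is to find how fast $\rank(P^k)$ grows with $k$.

Answers are known for special classes. Reznick~\cite{Re} computed the derivatives of the powers of a quadratic form. D'Angelo-Lebl~\cite{DL} proved the sharp lower bound for the Hermitian rank of the multiples of $\|z\|^{2k}$, and Al Helal-Lebl~\cite{AL} extended it to real polynomials of bidegree $(1,1)$ having a zero. Under a strict Cauchy-Schwarz inequality and a curvature condition, Catlin-D'Angelo~\cite{CD} showed that all high powers of a bihomogeneous polynomial are positive definite. For an arbitrary $f$, Flavi-Jelisiejew-Micha\l ek~\cite{FJM} gave the bound $\dim\Ap(f^k)\leq\binom{\ell+k-1}{k}$, where $\ell=\dim\Ap(f)$, and characterized the polynomials attaining it for every $k$. They also pointed out that $\ell$ does not determine even $\dim\Ap(f^2)$. We have not found the general order of growth in the literature, either as a theorem or as a conjecture.

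Here we determine it for \textit{all} polynomials. For $P\neq0$, let $\rho(P)$ be the rank at a general point of the \textit{mixed Hessian}
$$
\left(\frac{\partial^2\log P}{\partial x_i\partial y_j}\right)_{1\leq i\leq n,\ 1\leq j\leq m}.
$$
We write $a_k\asymp b_k$ if $a_k/b_k$ lies between two positive constants for all $k\geq1$.

\begin{theorem}\label{main}
For every nonzero polynomial $P(x,y)$, we have $\rank(P^k)\asymp k^{\rho(P)}$.
\end{theorem}

For a form $f$ of degree at least two whose Hessian matrix has generic rank $h$, we obtain $\dim\Ap(f^k)\asymp k^h$, and we will show that the border Waring rank of $f^k$ is $\asymp k^{h-1}$ (Theorem~\ref{forms}). For a real polynomial violating the Cauchy-Schwarz inequality, the positive and the negative squares each make up a fixed proportion of the rank of every high power (Theorem~\ref{signature}). Our constants depend on $P$, and we do not know whether $k^{-\rho(P)}\rank(P^k)$ always converges.

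The upper bound is the harder half of Theorem~\ref{main}. Counting the products of the $f_i$ gives an exponent equal to the dimension of the image of $x\mapsto[f_i(x)]$. In the indefinite case, this dimension and its counterpart for the $g_i$ can both be arbitrarily large while $\rho(P)=3$, as an example in Section~\ref{growth} shows. The missing linear relations come from the following theorem, whose bound does not depend on the exponent $k$.

\begin{theorem}\label{jets}
For every nonzero polynomial $P(x,y)$ there is a constant $C$ such that, for all $k\geq1$ and $j\geq0$, the derivatives $\partial_x^\alpha P^k$ with $|\alpha|\leq j$ span a space of dimension at most $C(j+1)^{\rho(P)}$ over the field of rational functions of $x$.
\end{theorem}

Both theorems will be proved for regular functions on a product of two irreducible affine varieties. Ranks of mixed Hessians are a familiar source of lower bounds in algebraic communication complexity (see~\cite{BDHLM}), and the relevance of the Hessian to the translates of the powers of a polynomial was observed by Pinkus-Wajnryb~\cite{PW}.

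Let us outline the argument. For the upper bound we treat the exponent as an indeterminate $s$. If $\rho(P)<n$, the functions $\partial_{x_i}\log P$ satisfy algebraic relations which do not involve $y$, and we want to lift these to differential operators annihilating $P^s$. We first do this locally on a suitable compactification of the $y$-space, allowing the coefficients to depend on $y$. Compactness then removes the dependence. For the lower bound we restrict $x$ and $y$ to slices of dimension $\rho(P)$. On these we find about $k^{\rho(P)}$ pairs of points at which the values of $P^k$ form, after rescaling, a matrix close to the identity.

\section{Characteristic varieties and a bound for the derivatives of powers}\label{upper}

Let $X$ and $Y$ be irreducible complex affine varieties of dimensions $n$ and $m$, and let $P$ be a nonzero regular function on $X\times Y$. Its rank and the number $\rho=\rho(P)$ are defined as before. Neither changes when $X$ and $Y$ are replaced by dense affine open subsets. So we assume that both are smooth and that there are $x_1,\ldots,x_n\in\mathcal O(X)$ whose differentials form a frame. Let $\partial_1,\ldots,\partial_n$ be the dual derivations, and put
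$$
\mathbb K=\mathbb C(X\times Y),\qquad \theta_i=\partial_iP/P\in\mathbb K .
$$

Let $\mathcal D$ be the ring generated by $\mathcal O(X)$, the $\partial_i$ and a central indeterminate $s$. We filter it by giving order one to each $\partial_i$ \textit{and to} $s$, so that $\gr\mathcal D=\mathcal O(X)[\xi_1,\ldots,\xi_n,s]$. It acts on $\mathbb K[s]$, with $\partial_i$ acting as
$$
\nabla_i=\partial_i+s\theta_i .
$$
The elements $e_\alpha=\nabla^\alpha1$ satisfy $\partial^\alpha P^k=P^k\,e_\alpha|_{s=k}$ for all integers $k\geq1$.

We recall some standard terminology. Let $\mathcal A$ be an $\mathbb N$-filtered $\mathbb C$-algebra such that $\gr\mathcal A$ is the coordinate ring of a smooth irreducible affine variety. An exhaustive filtration of an $\mathcal A$-module $N$, bounded below, is \textit{good} if $\gr N$ is finitely generated. The support of $\gr N$ is then the \textit{characteristic variety} $\Ch(N)$. It is independent of the good filtration, and it contains the characteristic variety of every submodule and quotient of $N$. We use the following theorem of Kashiwara and Gabber.

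\begin{theorem}[{see \cite[Appendix IV]{Bj}}]\label{pure}
Let $N\neq0$ be a finitely generated $\mathcal A$-module. If $\dim\Ch(N')=\dim\Ch(N)$ for every nonzero submodule $N'\subset N$, then all irreducible components of $\Ch(N)$ have the same dimension.
\end{theorem}

Let $B$ be a smooth projective variety birational to $Y$. For a nonempty affine open set $U\subset B$, put
$$
\mathcal D_U=\mathcal D\otimes\mathcal O(U),\qquad N_U=\mathcal D_U\cdot1\subset\mathbb K[s].
$$
Then $\Ch(N_U)\subset X\times U\times\mathbb C^{n+1}$. Let $\Gamma\subset X\times B\times\mathbb C^{n+1}$ be the closure of the set of points $(x,y,s\theta(x,y),s)$. It is irreducible of dimension $n+m+1$, and we write $\Gamma_U$ for its part over $U$.

The next lemma controls $N_U$ along the poles of $\theta$. It is a version with parameters of Kashiwara's computation~\cite{Ka} of the characteristic variety of $\mathcal D[s]f^s$. Relative statements of this kind are due to Sabbah~\cite{Sa} and Biosca-Brian\c con-Maisonobe-Maynadier~\cite{BBMM}. The form needed here is proved in Section~\ref{last}, by Kashiwara's method.

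\begin{lemma}\label{key}
One can choose $B$ so that, for every $U$, each irreducible component of $\Ch(N_U)$ other than $\Gamma_U$ has dimension at most $n+m$.
\end{lemma}

Fix such a $B$, and let $\Sigma\subset X\times\mathbb C^{n+1}$ be the projection of $\Gamma$. It is closed and irreducible, and it dominates $X$. For general $x$, the map $y\mapsto\theta(x,y)$ has generic rank $\rho$, so $\dim\Sigma=n+\rho+1$.

\begin{proposition}\label{symbols}
Let $J\subset\mathcal O(X)[\xi,s]$ be the ideal generated by the principal symbols of the operators $A\in\mathcal D$ with $A\cdot1=0$. Then the zero set of $J$ is contained in $\Sigma$.
\end{proposition}

\begin{proof}
We first show that $\Ch(N_U)=\Gamma_U$. Let $u\in N_U$ be nonzero, and suppose that $A\in\mathcal D_U$ has order $j$, has principal symbol $\sigma$, and annihilates $u$. The coefficient of $s^{j+\deg u}$ in $A\cdot u$ is $\sigma(x,y,\theta,1)$ times the leading coefficient of $u$. Hence $\sigma$ vanishes on $\Gamma_U$, and $\Ch(\mathcal D_Uu)\supset\Gamma_U$. By Lemma~\ref{key}, every nonzero submodule of $N_U$ therefore has a characteristic variety of dimension exactly $n+m+1$. Theorem~\ref{pure} now excludes the smaller components allowed by the lemma.

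Let $\mathcal N_j$ be the subsheaf of the constant sheaf $\mathbb K[s]$ on $X\times B$ generated over $\mathcal O_{X\times B}$ by the $s^ae_\alpha$ with $a+|\alpha|\leq j$. On $X\times U$, these sheaves give the good filtration of $N_U$ defined by its generator. Thus $\mathcal G=\bigoplus_j\mathcal N_j/\mathcal N_{j-1}$ is a quotient of $\mathcal O_{X\times B}[\xi,s]$, and the corresponding coherent sheaf on $X\times B\times\mathbb C^{n+1}$ has support $\Gamma$. As $B$ is projective, $H^0(X\times B,\mathcal G)$ is a finitely generated $\mathcal O(X)[\xi,s]$-module supported in $\Sigma$.

The union $M=\bigcup_jH^0(X\times B,\mathcal N_j)$ is a filtered $\mathcal D$-module, and $\gr M$ embeds in $H^0(X\times B,\mathcal G)$. So its filtration is good and $\Ch(M)\subset\Sigma$. The zero set of $J$ is the characteristic variety of the submodule $\mathcal D\cdot1$ of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jets}]
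Write $F=\mathbb C(X)$, and let $M_j$ be the $F$-span of the $s^ae_\alpha$ with $a+|\alpha|\leq j$. Then $\bigoplus_jM_j/M_{j-1}=F[\xi,s]/JF[\xi,s]$. By Proposition~\ref{symbols} this graded ring has Krull dimension at most $\rho+1$, so
\begin{equation}\label{hilbert}
\dim_FM_j\leq C_0(j+1)^{\rho+1}
\end{equation}
for some constant $C_0$.

Suppose that $R$ of the derivatives $\partial^\alpha P^k$, $|\alpha|\leq j$, are linearly independent over $F$. The corresponding $e_\alpha$ are then independent over $F[s]$, for a relation could be divided by the largest possible power of $s-k$ and evaluated at $s=k$. Multiplying them by $1,s,\ldots,s^j$, we get $(j+1)R$ independent elements of $M_{2j}$. By~(\ref{hilbert}), $R\leq2^{\rho+1}C_0(j+1)^\rho$.
\end{proof}

\section{Growth of the rank and of the signature}\label{growth}

For the lower bound we place Gaussian peaks on a lattice, a device familiar from the study of positive line bundles (see e.g.~\cite{Do}). It requires no positivity of $P$, because the points in the two factors can be chosen separately. Below, $\|\cdot\|$ is the operator norm.

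\begin{proposition}\label{peaks}
Suppose that $P(p,q)=1$ and that the mixed Hessian has rank $\rho$ at $(p,q)$. Fix neighborhoods of $p$, of $q$ and of $1\in\mathbb C$ in the usual topology. There is $c>0$ such that for every $k\geq1$ one can find $N\geq ck^\rho$ and points $p_a,q_a$ and scalars $\lambda_a,\mu_a$, $1\leq a\leq N$, in these neighborhoods, for which the matrix
$$
G_{ab}=\big(\lambda_a\mu_bP(p_a,q_b)\big)^k
$$
satisfies $\|G-I\|\leq1/2$.
\end{proposition}

\begin{proof}
The case $\rho=0$ is trivial. Otherwise, restrict $P$ to germs of $\rho$-dimensional submanifolds through $p$ and $q$ on which the mixed Hessian is invertible. In suitable coordinates $z,w\in\mathbb C^\rho$ centered at these points,
$$
\psi(z,w):=\log\frac{P(z,w)}{P(z,0)P(0,w)}=\sum_iz_iw_i+O\big((|z|+|w|)^3\big).
$$
Choose $\delta>0$ such that $\|\partial_z^2\psi\|\leq1/2$ for $|z|,|w|\leq\delta$. By the implicit function theorem, for small $\epsilon\leq\delta$ there is a continuous map $w(\zeta)$ on $\{|\zeta|\leq\epsilon\}$ with $w(0)=0$, $|w(\zeta)|\leq\delta$ and
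$$
\partial_z\psi(\zeta,w(\zeta))=\bar\zeta .
$$
The real function $\phi_\zeta(z)=\mathrm{Re}\,\psi(z,w(\zeta))-|z|^2/2$ has a critical point at $\zeta$. On $\{|z|\leq\delta\}$ its second derivative in any direction $v$ is at most $-|v|^2/2$. Hence
\begin{equation}\label{concave}
\phi_\zeta(z)\leq\phi_\zeta(\zeta)-|z-\zeta|^2/4\qquad(|z|\leq\delta).
\end{equation}

Let $\Lambda=(\mathbb Z+i\mathbb Z)^\rho$, and take $L$ so large that $\sum_{0\neq v\in\Lambda}e^{-L^2|v|^2/4}\leq1/2$. Let $p_1,\ldots,p_N$ be the points of $Lk^{-1/2}\Lambda$ in $\{|z|\leq\epsilon\}$. Then $N\geq ck^\rho$ with $c>0$ independent of $k$. Put
$$
q_b=w(p_b),\qquad\lambda_a=\frac{e^{-|p_a|^2/2}}{P(p_a,0)},\qquad\mu_b=\frac{e^{|p_b|^2/2-\psi(p_b,q_b)}}{P(0,q_b)} .
$$
All of these lie in the given neighborhoods if $\epsilon$ is small. We have $G_{aa}=1$, and~(\ref{concave}) gives $|G_{ab}|\leq e^{-k|p_a-p_b|^2/4}$. So the absolute values in each row and each column of $G-I$ sum to at most $1/2$, which implies $\|G-I\|\leq1/2$.
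\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After multiplying $P$ by a constant, Proposition~\ref{peaks} applies at a general point. The matrix $G$ is invertible, and its rank is at most $\rank(P^k)$. Thus $\rank(P^k)\geq ck^\rho$.

For the upper bound, embed $X$ in an affine space, with degree $D$, and represent $P$ by a polynomial of degree $d$ in its coordinates. Write $P^k=\sum_{i=1}^Rf_i(x)g_i(y)$ with $R$ minimal. The $f_i$ are linearly independent, and so are the $g_i$. The $f_i$ are combinations of the functions $P(\cdot,y)^k$, so they have degree at most $dk$. By B\'ezout's theorem, a nonzero combination of them vanishes to order at most $j=dDk$ at any point of $X$. Hence the matrix $(\partial^\alpha f_i)_{|\alpha|\leq j}$ has rank $R$. The $g_i$ remain independent over $\mathbb C(X)$, so the $\partial^\alpha P^k$ with $|\alpha|\leq j$ span an $R$-dimensional space over this field. Theorem~\ref{jets} gives $R\leq C(dDk+1)^\rho$.
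\end{proof}

\noindent\textbf{Remark.} Taking a Schur complement shows that $\rho(P)+1$ is the generic rank of the bordered matrix
\begin{equation}\label{bordered}
\begin{pmatrix}P&\partial_{y_j}P\\ \partial_{x_i}P&\partial_{x_i}\partial_{y_j}P\end{pmatrix}.
\end{equation}
This gives the theorem a projective form. Take two irreducible varieties in $\mathbb P(V)$ and $\mathbb P(V^*)$, and suppose the pairing between their affine tangent spaces at general points has rank $\tau\geq1$. Then the pairing between the linear spans of their $k$-th Veronese images has rank $\asymp k^{\tau-1}$.

\medskip
\noindent\textbf{Example.} For $n\geq3$, let $r=2\,\mathrm{Re}\sum_{i=1}^{n-1}z_i\bar z_n^{\,i}$. The holomorphic functions $z_1,\ldots,z_{n-1},z_n,\ldots,z_n^{n-1}$ occurring in $r$ define a projective variety of dimension $n$. For the polarization of $r$, the matrix~(\ref{bordered}) has a zero block of size $(n-1)\times(n-1)$, and the two adjacent blocks have rank two. So its rank is four, and the Hermitian rank of $r^k$ is $\asymp k^3$ in every dimension.

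\medskip
The same points detect the signature. We identify a real polynomial $r(z,\bar z)$ with the Hermitian form given by its matrix of coefficients.

\begin{theorem}\label{signature}
Let $r$ be a real polynomial on $\mathbb C^n$ such that $|r(z,\bar w)|^2>|r(z,\bar z)\,r(w,\bar w)|$ for some $z,w$. Then there is $c>0$ such that, for all large $k$, the form $r^k$ has at least $c\rank(r^k)$ positive and at least $c\rank(r^k)$ negative eigenvalues.
\end{theorem}

\begin{proof}
The hypothesis is an open condition on $(z,w)$, so we may assume that the mixed Hessian has its generic rank $\rho$ at $(z,\bar w)$. Choose $\alpha,\beta\in\mathbb C$ with
$$
\alpha\bar\beta\,r(z,\bar w)=1,\qquad|\alpha|^2|r(z,\bar z)|<1,\qquad|\beta|^2|r(w,\bar w)|<1,
$$
and apply Proposition~\ref{peaks} to $\alpha\bar\beta r$ at $(z,\bar w)$. Form the Hermitian matrix of values of $r^k$ on the $2N$ points $p_a,\bar q_b$, rescaled by the weights $(\alpha\lambda_a)^k$ and $(\beta\bar\mu_b)^k$. It has the form
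$$
\begin{pmatrix}E_1&G\\ G^*&E_2\end{pmatrix}.
$$
If the neighborhoods are small, the entries of $E_1$ and $E_2$ are bounded by $\gamma^k$ for some $\gamma<1$. Since $N\leq\rank(r^k)$ grows polynomially, $\|E_1\|$ and $\|E_2\|$ tend to zero. The singular values of $G$ are at least $1/2$, so for large $k$ the matrix has $N$ positive and $N$ negative eigenvalues. It is a pull-back of the form $r^k$, which therefore has at least $N$ eigenvalues of each sign. By Theorem~\ref{main}, $N$ is at least a fixed multiple of $\rank(r^k)$.
\end{proof}

\section{Apolar algebras and border rank of powers}

We now specialize to $P(x,y)=f(x+y)$ on $\mathbb C^n\times\mathbb C^n$. The translates of a polynomial and its partial derivatives of all orders span the same space, so $\rank(P^k)=\dim\Ap(f^k)$. The \textit{border Waring rank} $\underline R(f)$ of a form of degree $d$ is the least $R$ such that $f$ is a limit of sums of $R$ $d$-th powers of linear forms.

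For a prime ideal $I\subset S=\mathbb C[\xi_1,\ldots,\xi_n]$, let $I^{(t)}$ be the ideal of polynomials vanishing to order at least $t$ at every zero of $I$. By the Zariski-Nagata theorem this is the $t$-th symbolic power. The theorem of Ein-Lazarsfeld-Smith~\cite{ELS} gives $I^{(nN)}\subset I^N$ for every $N\geq1$.

\begin{theorem}\label{forms}
Let $f$ be a nonzero polynomial on $\mathbb C^n$, and let $h$ be the generic rank of the Hessian matrix of $\log f$. Then:

$(i)$ $\dim\Ap(f^k)\asymp k^h$;

$(ii)$ if $f$ is a form of degree $d\geq2$, then $h$ is also the generic rank of the Hessian matrix of $f$, and $\underline R(f^k)\asymp k^{h-1}$.
\end{theorem}

\begin{proof}
Since $\rho(f(x+y))=h$, part $(i)$ is Theorem~\ref{main}.

In $(ii)$, the gradients of $f$ and of $\log f$ are proportional, and both are homogeneous of nonzero degree. So their images have the same closure $Z$, an irreducible cone, and both Hessians have generic rank $\dim Z=h$.

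The derivatives of any fixed order of a sum of $R$ powers of linear forms span a space of dimension at most $R$, and this persists in the limit. Thus $\dim\Ap(f^k)\leq(dk+1)\underline R(f^k)$, and the lower bound follows from $(i)$.

Let $I\subset S$ be the ideal of $Z$, and let $g\in I$ be homogeneous of degree $e$. Then $g$ vanishes on $\Sigma$, so by Proposition~\ref{symbols} some power $g^\nu$ lies in $J$. Hence there is an operator
$$
g(\partial)^\nu+\sum_{a+|\alpha|<\nu e}c_{a\alpha}(x)s^a\partial^\alpha
$$
annihilating $1\in\mathbb K[s]$. Put $s=k$, multiply by $f(x+y)^k$ and set $x=0$. We get
$$
g(\partial)^\nu f^k+\sum_{a+|\alpha|<\nu e}c_{a\alpha}(0)k^a\partial^\alpha f^k=0 .
$$
The first term is homogeneous of smaller degree than each of the others, so it vanishes. As $I$ is finitely generated, a fixed power $I^N$ annihilates every $f^k$. So does $I^{(t)}$, where $t=nN$.

Let $D=dk\geq t$, and write $\ell_z=\sum_iz_ix_i$. By Euler's identity, a form $g\in S_D$ vanishes to order at least $t$ at $z$ if and only if its derivatives of order $t-1$ vanish there. Equivalently, $g(\partial)$ annihilates $\ell_z^{D-t+1}\ell_w^{t-1}$ for all $w\in\mathbb C^n$. So these products, for $z\in Z$, span the space of all forms of degree $D$ annihilated by $I^{(t)}_D$. This space contains $f^k$ and has dimension $\dim(S/I^{(t)})_D=O(k^{h-1})$. Therefore $f^k$ is a linear combination of $O(k^{h-1})$ such products. Each product is a multiple of the derivative of order $t-1$ of $\epsilon\mapsto(\ell_z+\epsilon\ell_w)^D$ at $\epsilon=0$. It is thus a limit of difference quotients with $t$ terms, and has border rank at most $t$.
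\end{proof}

\noindent\textbf{Example.} Perazzo's cubic $f=x_1x_4^2+x_2x_4x_5+x_3x_5^2$ cannot be written in fewer than five variables, but it has $h=4$. Thus $\dim\Ap(f^k)\asymp k^4$ and $\underline R(f^k)\asymp k^3$. For a cubic in five variables with nonzero Hessian determinant, the orders are $k^5$ and $k^4$.

\medskip
Chaugule et al.~\cite{CKLMSS} conjectured that a product of $\ell$ algebraically independent polynomials has exponentially many (in $\ell$) independent partial derivatives. Our constants depend on the polynomials, so we do not prove this conjecture. We do obtain its counterpart for high powers.

\begin{proposition}
If $f=q_1\cdots q_\ell$ with $q_1,\ldots,q_\ell$ algebraically independent, then $\dim\Ap(f^k)\geq ck^\ell$ for some $c>0$ and all $k\geq1$.
\end{proposition}

\begin{proof}
We show that $h\geq\ell$. Work near a general point, and let $H$ and $T$ be the second and third derivatives of $\log f$. Let $v,w$ be vector fields in $\ker H$. Differentiating $H(v,w)=0$ gives $T(v,w,\cdot)=0$. Differentiating $Hw=0$ along $v$ then gives $H\partial_vw=0$. So the fibers of the gradient of $\log f$, whose tangent spaces are $\ker H$, are open pieces of affine subspaces. On each of them $\log f$ is an affine function, and it is constant because $f$ is a polynomial. The factors $q_i$ are then constant there as well. Hence the independent differentials $dq_1,\ldots,dq_\ell$ vanish on $\ker H$, which has codimension $h$.
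\end{proof}

\section{Proof of Lemma~\ref{key}}\label{last}

Let $\bar X$ and $\bar Y$ be projective closures of $X$ and $Y$. We apply the toroidalization theorem of Abramovich-Karu~\cite[Theorem 2.1]{AK} to the projection $\bar X\times\bar Y\to\bar Y$ and to the complement of the open set $\{P\neq0\}\subset X\times Y$. It provides birational morphisms $W\to\bar X\times\bar Y$ and $B\to\bar Y$ from smooth projective varieties, normal crossing divisors $E\subset W$ and $\Delta\subset B$, and a toroidal morphism $\varphi:(W,E)\to(B,\Delta)$ lifting the projection, such that $E$ contains the preimage of that complement. We need only the following consequences:

$(a)$ $P$ is a unit on $W\setminus E$, and $\varphi^{-1}(\Delta)\subset E$;

$(b)$ $\varphi^*\Omega^1_B(\log\Delta)$ is a subbundle of $\Omega^1_W(\log E)$.

\noindent The quotient $\mathcal F$ in $(b)$ is a vector bundle of rank $n$, and $d\log P$ defines a section of it by $(a)$.

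Fix $U$. Let $\pi:W\to\bar X\times B$ be the induced birational morphism, and put $W_U=\pi^{-1}(X\times U)$. We also write $\pi$ for the proper map $W_U\times\mathbb C^{n+1}\to X\times U\times\mathbb C^{n+1}$. On its source, $\mathcal F$ has the section
$$
\kappa=s\,d\log P-\sum_i\xi_i\,dx_i .
$$
We will first show that
\begin{equation}\label{contained}
\Ch(N_U)\subset\pi(\{\kappa=0\}),
\end{equation}
and then estimate the dimension of the right-hand side.

Consider on $W_U$ the complex $\mathcal C^q=\bigwedge^q\mathcal F\otimes\mathbb C[\xi,s]$, $0\leq q\leq n$, with differential $d+\kappa\wedge$. Here $d$ is the exterior derivative relative to $B$, with $\xi$ and $s$ treated as constants. Let $s$ act by multiplication, let $\partial_i$ act as multiplication by $\xi_i$, and let $g\in\mathcal O(X\times U)$ act as
$$
\tilde g=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}\,(\partial^\beta g)\,\partial_\xi^\beta .
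$$
The map $g\mapsto\tilde g$ is a ring homomorphism, and
$$
[\xi_i,\tilde g]=\widetilde{\partial_ig},\qquad[d,\tilde g]=\sum_idx_i\wedge\widetilde{\partial_ig}=-[\kappa\wedge,\tilde g].
$$
So $\mathcal C^\bullet$ is a complex of $\mathcal D_U$-modules, and $Q=\mathbb H^n(W_U,\mathcal C^\bullet)$ is a $\mathcal D_U$-module.

Filter the complex by letting its $j$-th step in $\mathcal C^q$ consist of the elements of degree at most $j+q-n$ in $(\xi,s)$. The associated graded complex is the Koszul complex of $\kappa$, which is exact where $\kappa\neq0$. Since $\pi$ is proper, the hypercohomology of this Koszul complex is finitely generated over $\gr\mathcal D_U$ and supported in $\pi(\{\kappa=0\})$. For the induced filtration, $\gr Q$ is a subquotient of that hypercohomology. Hence $Q$ is finitely generated and $\Ch(Q)\subset\pi(\{\kappa=0\})$.

Write $dx=dx_1\wedge\cdots\wedge dx_n$. At the generic point of $W$ we have $\mathcal C^n=\mathbb K[\xi,s]\,dx$. The map
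$$
u\,\xi^\alpha dx\longmapsto\nabla^\alpha u\qquad(u\in\mathbb K[s])
$$
kills the coboundaries, which are sums of terms $(\nabla_iu-\xi_iu)\xi^\alpha dx$. It is $\mathcal D_U$-linear by the Leibniz rule. We obtain a homomorphism $Q\to\mathbb K[s]$ sending the class of the global cocycle $dx$ to $1$. So $N_U$ is a quotient of a submodule of $Q$, and~(\ref{contained}) follows.

Now let $T$ be an irreducible component of $\{\kappa=0\}$, and let $\tau$ be a general point of $T$, with image $w\in W$. Take local analytic coordinates at $w$ with $E=\{z_1\cdots z_c=0\}$, where $c\geq0$. As $\tau$ is general, $z_1,\ldots,z_c$ vanish on $T$ near $\tau$. Take coordinates $t_1,\ldots,t_m$ at $\varphi(w)$ with $\Delta=\{t_1\cdots t_b=0\}$, where $b\geq0$. By $(a)$, each of $t_1,\ldots,t_b$ pulls back to a unit times a nonconstant monomial in $z_1,\ldots,z_c$, so it also vanishes on $T$. Put
$$
\omega_0=d\log P,\qquad\omega_i=d\log t_i\quad(1\leq i\leq b),\qquad\omega_i=dt_i\quad(b<i\leq m).
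$$
Near $w$ we can write
$$
\omega_i=\sum_{l=1}^c\beta_{il}\frac{dz_l}{z_l}+du_i
$$
with integers $\beta_{il}$ and holomorphic functions $u_i$. For $i>b$ we have $\beta_{il}=0$, and we take $u_i=t_i$.

By $(b)$, the equation $\kappa=0$ gives holomorphic functions $a_1,\ldots,a_m$ on $T$ near $\tau$ such that, with $a_0=s$,
$$
\sum_{i=1}^n\xi_i\,dx_i=\sum_{i=0}^ma_i\omega_i
$$
in the fibers of $\Omega^1_W(\log E)$. Taking residues, we see that $(a_0,\ldots,a_m)$ has values in the fixed vector space
$$
V=\Big\{a\in\mathbb C^{m+1}:\sum_ia_i\beta_{il}=0\ \text{ for }1\leq l\leq c\Big\}.
$$
The ordinary covector $\sum\xi_idx_i-\sum a_idu_i$ then maps to zero in the fiber of $\Omega^1_W(\log E)$, so it is a combination of $dz_1,\ldots,dz_c$. Consequently,
\begin{equation}\label{oneform}
\sum_{i=1}^n\xi_i\,dx_i=\sum_{i=0}^ma_i\,du_i
\end{equation}
as one-forms on $T$ near $\tau$.

Choose a basis of $V_0=V\cap\{a_0=0\}$. If $V\neq V_0$, complete it to a basis of $V$ by a vector with $a_0=1$. In this basis,~(\ref{oneform}) reads
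$$
\sum_i\xi_i\,dx_i=s\,dv_0+\sum_{i=1}^{\dim V_0}a_i'\,dv_i,
$$
where the $v_i$ are the corresponding linear combinations of $u_0,\ldots,u_m$. If $V=V_0$, then $s=0$ on $T$ and the first term is absent. Note that $t_{b+1},\ldots,t_m$ are linear combinations of the $v_i$ with $i\geq1$.

Let $K$ be the subspace of the tangent space of $T$ at $\tau$ on which $ds$ and all $dv_i$, $i\geq1$, vanish. Its codimension is at most $\dim V$, and $dt_1,\ldots,dt_m$ vanish on it. Differentiating the last identity shows that $\sum d\xi_i\wedge dx_i$ vanishes on $K$. So $d\pi(K)$ is an isotropic subspace of the $2n$-dimensional space of the variables $(x,\xi)$, and has dimension at most $n$. Therefore
$$
\dim\pi(T)\leq n+\mathrm{codim}\,K\leq n+\dim V\leq n+m+1 .
$$

Finally, suppose a component of $\Ch(N_U)$ has dimension at least $n+m+1$. By~(\ref{contained}) it equals $\pi(T)$ for some $T$, and equality holds throughout the last display. Then all $\beta_{il}$ vanish, so $P$ is a unit at $w$ and $b=0$. Moreover, $dt_1,\ldots,dt_m$ are independent on $T$, so $T$ dominates $B$ and its general point $\tau$ lies over $Y$. It follows that $P$ is regular and nonzero at $\pi(w)\in X\times U$, and the $\theta_i$ are regular there. Choose $g\in\mathcal O(X\times U)$, nonzero at $\pi(w)$, such that all $g\theta_i$ are regular on $X\times U$. The operators $g\partial_i-sg\theta_i$ annihilate $1$. Hence $\xi=s\theta$ on the part of $\Ch(N_U)$ where $g\neq0$, and so $\pi(T)=\Gamma_U$. \qed

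\begin{thebibliography}{CKLMSS}

\bibitem[AK]{AK} Abramovich, D., Karu, K.: Weak semistable reduction in characteristic 0. {\it Invent. Math.} {\bf 139} (2000), 241-273.

\bibitem[AL]{AL} Al Helal, A., Lebl, J.: Hermitian rank in ideal powers. Preprint (2025).

\bibitem[BBMM]{BBMM} Biosca, H., Brian\c con, J., Maisonobe, Ph., Maynadier, H.: Espaces conormaux relatifs II. Modules diff\'erentiels. {\it Publ. Res. Inst. Math. Sci.} {\bf 34} (1998), 123-134.

\bibitem[BDHLM]{BDHLM} Blanc, M., Dwivedi, P., Hansen, M. R. D., Limaye, N., Mahajan, M.: Tight lower bounds for algebraic communication and applications. arXiv:2609.17082.

\bibitem[Bj]{Bj} Bj\"ork, J.-E.: {\it Analytic $\mathcal D$-Modules and Applications.} Kluwer, Dordrecht, 1993.

\bibitem[CD]{CD} Catlin, D. W., D'Angelo, J. P.: An isometric imbedding theorem for holomorphic bundles. {\it Math. Res. Lett.} {\bf 6} (1999), 43-60.

\bibitem[CKLMSS]{CKLMSS} Chaugule, P., Kumar, M., Limaye, N., Mohapatra, C. K., She, A., Srinivasan, S.: Schur polynomials do not have small formulas if the determinant doesn't. {\it 35th Computational Complexity Conference} (2020).

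\bibitem[DL]{DL} D'Angelo, J. P., Lebl, J.: Pfister's theorem fails in the Hermitian case. {\it Proc. Amer. Math. Soc.} {\bf 140} (2012), 1151-1157.

\bibitem[Do]{Do} Donaldson, S. K.: Symplectic submanifolds and almost-complex geometry. {\it J. Diff. Geom.} {\bf 44} (1996), 666-705.

\bibitem[ELS]{ELS} Ein, L., Lazarsfeld, R., Smith, K. E.: Uniform bounds and symbolic powers on smooth varieties. {\it Invent. Math.} {\bf 144} (2001), 241-252.

\bibitem[FJM]{FJM} Flavi, C., Jelisiejew, J., Micha\l ek, M.: Symmetric powers: structure, smoothability, and applications. arXiv:2408.02754.

\bibitem[Ka]{Ka} Kashiwara, M.: B-functions and holonomic systems. {\it Invent. Math.} {\bf 38} (1976), 33-53.

\bibitem[PW]{PW} Pinkus, A., Wajnryb, B.: Multivariate polynomials: a spanning question. {\it Constr. Approx.} {\bf 11} (1995), 165-180.

\bibitem[Re]{Re} Reznick, B.: Sums of even powers of real linear forms. {\it Mem. Amer. Math. Soc.} {\bf 96} (1992), no. 463.

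\bibitem[Sa]{Sa} Sabbah, C.: Proximit\'e \'evanescente II. {\it Compositio Math.} {\bf 64} (1987), 213-241.

\end{thebibliography}
\end{document}
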